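\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}
\newtheorem{te}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{Error Correction Capability of Regular LDPC Codes Under Arbitrary Iterative Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in two asymptotic regimes, the fraction $\alpha^*$ of worst case errors that the best iterative decoder can correct in a typical $(\gamma,\rho)$ regular LDPC code. For every fixed column weight $\gamma\geq3$ we prove that $\alpha^*=\rho^{-1-1/\theta_\gamma+o(1)}$, where $\theta_\gamma$ is defined by an extremal problem on trapping sets. The exponent $1+1/\theta_\gamma$ lies between $3.54$ and $3.57$ for column weight three, and equals $(\gamma+1)/(\gamma-2)$ when $\gamma\equiv2\pmod 3$. A finite alphabet decoder attains it in linear time. Beyond it, no decoder with up to $c\log n$ iterations can guarantee to remove more than a small part of the errors, even with unbounded messages and rules designed for the particular code. Consequently, iterative decoding falls short of half the minimum distance by a power of $\rho$. For large column weights and any fixed rate we prove that $\alpha^*\sim(\ln\gamma)/(4\rho)$. In this regime the bit flipping algorithm corrects asymptotically as many worst case errors as belief propagation corrects random errors.
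\end{abstract}

\begin{center}\textbf{\small Index Terms}\end{center}
{\small Low-density parity-check codes, iterative decoding, trapping sets, bit flipping algorithm, error correction capability}

\section{Introduction}
Gallager \cite{gallager} introduced regular low-density parity-check (LDPC) codes and proved that, for column weight $\gamma\geq3$ and row weight $\rho>\gamma$, their minimum distance typically grows linearly with the length $n$. For random errors the limit of iterative decoding is understood. Belief propagation is optimal on a tree, and the density evolution of Richardson and Urbanke \cite{ru} gives its threshold.

Worst case errors have been studied one decoder at a time. Zyablov and Pinsker \cite{zp} and Sipser and Spielman \cite{ss} proved that bit flipping corrects a positive fraction of errors when $\gamma\geq5$. Burshtein and Miller \cite{bm} and Feldman \textit{et al.} \cite{feldman} obtained guarantees of this kind for message passing and for linear programming. Burshtein \cite{burshtein} improved the fraction for bit flipping and covered $\gamma=4$. Chilappagari and Vasic \cite{cv} proved that for $\gamma=3$ neither the Gallager A algorithm nor parallel bit flipping corrects a positive fraction. Viderman \cite{viderman} gave a decoder which needs only expansion above $2\gamma/3-1/6$. On a typical code of fixed column weight it corrects a fraction $\rho^{-1-6/(2\gamma-5)-o(1)}$. For $\gamma=3$ this is $\rho^{-7-o(1)}$, whereas the relative minimum distance is at least $\rho^{-3-o(1)}$. These results leave open how many errors the \emph{best} iterative decoder can correct, and in particular whether it reaches half the minimum distance.

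In this paper, we answer these questions for large row weights. We define a worst case threshold $\alpha^*(\gamma,\rho)$ which is optimized over all iterative decoders. For each fixed $\gamma\geq3$ we find its exponent in $\rho$, by means of a new decoder and a matching converse. The obstruction is a family of trapping sets of linear size which cannot be recognized from any local view of the syndrome. They are much smaller than half the minimum distance. For large $\gamma$ we find $\alpha^*$ up to a factor $1+o(1)$ and show that ordinary bit flipping attains it.

Section \ref{s2} fixes the notation, defines $\alpha^*$, and introduces the decoder and hidden trapping sets. Section \ref{s3} treats fixed column weights and Section \ref{s4} treats large ones. Section \ref{s5} lists what remains open.

\section{Decoding Algorithms and Hidden Trapping Sets}\label{s2}

\subsection{The Regular Ensemble}
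A Tanner graph $G$ has $n$ variable nodes with $\gamma$ sockets each and $m=\gamma n/\rho$ check nodes with $\rho$ sockets each. The sockets are joined by a uniformly random bijection \cite{ru}, and graphs with parallel edges are discarded. A property holds for \emph{almost all} codes if its probability tends to one as $n\to\infty$ with $\gamma$ and $\rho$ fixed. The probability of having no parallel edges is bounded away from zero, so we may and do make all probability estimates before discarding.

We write $N(S)$ for the set of checks adjacent to a set $S$ of variables, $E$ for the set of variables received in error, and $U$ for the set of unsatisfied checks. We need the following standard estimate.

\begin{lema}\label{expand}
Let $\theta>0$ and $\beta(\theta)=\left(2^{\gamma+1}e(2\rho)^{1+\theta}\right)^{-1/\theta}$. In almost all codes, $|N(S)|\geq(\gamma-1-\theta)|S|$ whenever $|S|\leq\beta(\theta)n$.
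\end{lema}
\begin{IEEEproof}
Expose the edges of a set of $k\leq\beta n$ variables one by one. Each meets a check already met with probability at most $2\rho k/n$, and a violation requires more than $(1+\theta)k$ such edges. The failure probability is therefore at most
\[
\sum_{1\leq k\leq\beta n}\left[\frac{en}{k}\,2^\gamma\Big(\frac{2\rho k}{n}\Big)^{1+\theta}\right]^k=\sum_{1\leq k\leq\beta n}\left[\frac12\Big(\frac{k}{\beta n}\Big)^\theta\right]^k\to0 .
\]
\end{IEEEproof}

For such a set, at least $2|N(S)|-\gamma|S|\geq(\gamma-2-2\theta)|S|$ checks have exactly one neighbor in $S$. Letting $\theta$ approach $(\gamma-2)/2$ shows that, for fixed $\gamma$, almost all codes satisfy
\begin{equation}\label{distance}
d_{\min}\geq\rho^{-1-2/(\gamma-2)-o(1)}\,n ,
\end{equation}
where $o(1)$ refers to $\rho\to\infty$.

\subsection{Iterative Decoding Algorithms}
\begin{defn}
An \emph{$\ell$-iteration decoder} for $G$ assigns to each variable $v$ a Boolean function of the syndrome bits of the checks at distance less than $2\ell$ from $v$. This function decides whether the received value of $v$ is flipped.
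\end{defn}

\begin{defn}
The \emph{worst case threshold} $\alpha^*(\gamma,\rho)$ is the supremum of the numbers $\alpha$ with the following property. For every $\varepsilon>0$ there is an $\ell$ such that almost all codes have an $\ell$-iteration decoder which leaves at most $\varepsilon n$ errors for every $E$ with $|E|\leq\alpha n$.
\end{defn}

\textit{Remarks}
\begin{enumerate}
\item The definition covers the Gallager algorithms, parallel bit flipping, min-sum, belief propagation, and every deterministic decoder with the symmetry properties of \cite{ru}. It places no limit on alphabets, memory or computation. The rules may differ from node to node and may be designed with full knowledge of $G$.
\item The limits are taken in the same order as in density evolution. We prove more than the definition asks. Our decoders remove \emph{all} errors in $O(\log n)$ iterations, and the converse of Section \ref{s3} allows $c\log n$ iterations for a small constant $c$.
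\item A converse for this class cannot allow more than logarithmically many iterations. Once $2\ell$ exceeds the diameter of $G$, the class contains maximum likelihood decoding.
\end{enumerate}

We now describe the \emph{flagging decoder}. It has a parameter $\theta>0$ which is a multiple of $1/q$ for some integer $q$, and its messages lie in $\mathcal{M}=\{0,1/q,\ldots,1\}$. Let $\omega_t(v,c)$ and $\varpi_t(c,v)$ be the messages from variables and from checks, and let $F_t$ be the set of flagged variables. Starting from $\omega_0=0$ and $F_0=\emptyset$, put
\begin{align*}
\varpi_t(c,v)&=\begin{cases}1,&c\in U\\ \max_{v'\neq v}\omega_t(v',c),&\text{otherwise,}\end{cases}\\
F_{t+1}&=\Big\{v:\ \sum_c\varpi_t(c,v)>1+\theta\Big\},\\
\omega_{t+1}(v,c)&=\begin{cases}1,&v\in F_{t+1}\\ \max\big(0,\ \sum_{c'\neq c}\varpi_t(c',v)-\theta\big),&\text{otherwise.}\end{cases}
\end{align*}
The update is monotone, so the messages and the sets $F_t$ never decrease. After a chosen number of iterations, the unflagged variables keep their received values and the flagged ones are erased. The erasures are then \emph{peeled}: in each further iteration, every check with exactly one erased neighbor fills in that neighbor, conflicts being resolved arbitrarily. The idea of erasing a small superset of the errors is taken from Viderman \cite{viderman}. The graded messages are what allow evidence to be collected along whole subtrees.

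\subsection{Hidden Trapping Sets}
A trapping set \cite{rich} whose checks have degree one or two can be drawn as a graph on its variable nodes, as in \cite{cnvm}.

\begin{defn}
A \emph{pattern} $\Gamma$ is a finite nonempty set of vertices, each with $\gamma$ \emph{ports}, together with a partial matching $x\leftrightarrow\bar x$ of the ports. The matched pairs are the edges of a multigraph. Unmatched ports are called \emph{odd}, and $\mathrm{odd}(T)$ is the number of odd ports at a set $T$ of vertices. The pattern is
\begin{itemize}
\item \emph{$\theta$-sparse} if every set $S$ of vertices spans at most $(1+\theta)|S|$ edges;
\item \emph{$\theta$-hidden} if $\mathrm{odd}(T)\leq1+\theta|T|$ for every finite subtree $T$ of the universal cover of any of its components.
\end{itemize}
We define $\theta_\gamma$ as the infimum of the $\theta>0$ for which some pattern is both $\theta$-sparse and $\theta$-hidden.
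\end{defn}

The motivation is as follows. At error density $\alpha=\rho^{-1-1/\theta}$, Lemma \ref{expand} essentially permits only $\theta$-sparse configurations. A fraction of about $\rho^{-1/\theta}$ of the checks is unsatisfied. A tree with $j$ variables and $u$ unsatisfied checks should then occur by accident about $n\rho^{j-1-u/\theta}$ times, and the accidents outnumber the errors when $u<1+\theta j$.

We write $x\in v$ when $x$ is a port of $v$. Hiddenness can be certified locally.

\begin{lema}\label{cert}
Suppose that the ports carry numbers $a(x)\geq0$, with $a(x)=1$ for odd $x$, such that for every vertex $v$ and every matched port $x\in v$,
\begin{equation}\label{certeq}
\sum_{y\in v}a(y)\leq1+\theta,\qquad a(\bar x)\geq\sum_{y\in v,\,y\neq x}a(y)-\theta .
\end{equation}
Then the pattern is $\theta$-hidden.
\end{lema}
\begin{IEEEproof}
Root a finite subtree $T$ at any vertex. By induction from the leaves, the branch $T'$ lying beyond a port $x$ satisfies $\mathrm{odd}(T')-\theta|T'|\leq a(x)$. The first inequality of (\ref{certeq}) at the root now gives $\mathrm{odd}(T)-\theta|T|\leq1$.
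\end{IEEEproof}

\begin{ex}\label{example}
Let $\gamma=3$ and take classes $A,B,C,D$ of $6,4,12,6$ vertices. Place a perfect matching on $A$. Join each vertex of $C$ to one vertex in each of $A$, $B$ and $D$, so that the vertices of these classes have $2$, $3$ and $2$ neighbors in $C$ respectively. Each vertex of $D$ keeps one odd port. In the table, $XY$ denotes a port of class $X$ which leads to class $Y$.
\[
\begin{array}{c|ccccccc}
&AA&AC&CA&BC&CB&CD&DC\\\hline
28\,a&3&7&0&6&1&17&0\\
56\,\lambda&28&25&31&26&30&17&39
\end{array}
\]
The numbers $a$ satisfy (\ref{certeq}) with $\theta=11/28$. The numbers $\lambda$ divide each edge between its two ends so that every vertex receives $39/28$. Hence the pattern is $\frac{11}{28}$-hidden and $\frac{11}{28}$-sparse.
\end{ex}

\begin{lema}\label{values}
For every $\gamma\geq3$, with $k=\lfloor(\gamma-2)/3\rfloor$,
\[
\frac{\gamma-2}{3}\leq\theta_\gamma\leq\frac{\gamma-2-k}{2}\leq\frac{\gamma-1}{3}.
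\]
Moreover, $(13-\sqrt{57})/14\leq\theta_3\leq11/28$ and $\theta_4\leq3/4$. In particular $\theta_\gamma<(\gamma-2)/2$ for all $\gamma\geq3$, and $\theta_\gamma=(\gamma-2)/3$ when $\gamma\equiv2\pmod3$.
\end{lema}
\begin{IEEEproof}
See Appendix \ref{appA}.
\end{IEEEproof}

\section{Error Correction Capability and Row Weight of the Code}\label{s3}
The negative result of \cite{cv} uses a trapping set of logarithmic size, which is a fixed point of one particular decoder. Trapping sets of linear size were counted on average by Milenkovic, Soljanin and Whiting \cite{msw}. We show that the hidden ones defeat every decoder, and that the flagging decoder succeeds in their absence. The column weight is fixed throughout this section.

The first two lemmas show that the decoder flags few variables and soon flags all the errors.

\begin{lema}\label{few}
Let $0<\theta_0<\theta$ and $\beta>0$, and let $n$ be large. Suppose that $|N(S)|\geq(\gamma-1-\theta_0)|S|$ whenever $|S|\leq\beta n$, and that $|E|\leq(\theta-\theta_0)\beta n/(4\gamma)$. Then $|F_t|\leq\beta n/2$ for all $t$.
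\end{lema}
\begin{IEEEproof}
Put $\theta_1=(\theta_0+\theta)/2$ and $\kappa=\gamma-1-\theta_1$. Let $W$ minimize $|N(W)\setminus U|-\kappa|W|$ among the sets of at most $\beta n$ variables. The minimum is at most zero, so $(\theta_1-\theta_0)|W|\leq|U|\leq\gamma|E|$ and $|W|\leq\beta n/2$. Let $U'=U\cup N(W)$. By minimality,
\begin{equation}\label{outside}
|N(S)\setminus U'|\geq\kappa|S|\qquad\text{if }S\cap W=\emptyset\text{ and }|S|\leq\beta n/2 .
\end{equation}

Call a set of $j\leq\beta n/2$ variables in the universal cover of $G$ a \emph{cluster} if it is connected through shared checks and contains no copy of a node of $W$. A cluster has $(\gamma-1)j+1$ adjacent checks. Let $u$ of them be copies of checks in $U'$, and let $n_v$ be the number of copies of $v$ in the cluster. A check $c$ has at least $\max_{v\sim c}n_v$ copies adjacent to the cluster. Summing (\ref{outside}) over the sets $\{v:n_v\geq i\}$, $i\geq1$, gives $(\gamma-1)j+1-u\geq\kappa j$, that is,
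\begin{equation}\label{cluster}
u\leq1+\theta_1j .
\end{equation}

Let $J=1/(\theta-\theta_1)$. We prove by induction that $F_t\subseteq W$, and that every positive message $\omega_t(v,c)$ with $v\notin W$ has a \emph{witness}. A witness is a cluster of $j<J$ variables which contains $v$, lies on the side of the edge $(v,c)$ containing $v$, and satisfies $\omega_t(v,c)\leq u'-\theta j$. Here $u'$ counts its adjacent copies of checks in $U'$ other than $c$.

Let $v\notin W$. A message $\varpi_t(c',v)$ with $c'\in U'$ is at most one. If $c'\notin U'$, then $c'$ has no neighbor in $W$, so its message is zero or equals a message that has a witness. Joining these witnesses to $v$ gives a cluster of at most $1+\gamma J$ variables with $u-\theta j\geq\sum_{c'}\varpi_t(c',v)-\theta$. By (\ref{cluster}) the left side is at most one, so $v\notin F_{t+1}$. If $\omega_{t+1}(v,c)>0$, the same construction without the branch through $c$ gives
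\[
0<\omega_{t+1}(v,c)\leq u'-\theta j\leq1-(\theta-\theta_1)j .
\]
Thus $j<J$, and the cluster is a witness.
\end{IEEEproof}

\begin{lema}\label{progress}
Let $\theta<\theta_\gamma$. There is an $\eta>0$, depending only on $\gamma$, $\theta$ and $q$, with the following property. If $|N(S)|\geq(\gamma-1-\theta)|S|$ for all $S\subseteq E$, then $|E\setminus F_t|\leq(\gamma+1)(1-\eta)^t|E|$ for all $t$.
\end{lema}
\begin{IEEEproof}
A \emph{tile} is a vertex with $\gamma$ ports. Each port is either odd, with $a=1$, or carries a triple $(a,a',\lambda)\in\mathcal{M}^3$. We require that the $\lambda$'s sum to at most $1+\theta$, and that (\ref{certeq}) holds with $a'(x)$ in place of $a(\bar x)$. The \emph{mate} of $(a,a',\lambda)$ is $(a',a,1-\lambda)$. There are finitely many kinds of tile.

We claim that for some $\eta_0>0$, in any collection of $K$ tiles, every matching of ports to mates leaves at least $\eta_0K$ non-odd ports unmatched. Otherwise, by compactness, there is a probability distribution on tiles under which each triple is as frequent as its mate. These are linear conditions with integer coefficients, so there is a rational such distribution. Scaling it to even integers gives a collection whose non-odd ports can all be matched to mates. The resulting pattern is $\theta$-hidden by Lemma \ref{cert}, and $\theta$-sparse because of the $\lambda$'s. This contradicts $\theta<\theta_\gamma$.

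Now let $R=E\setminus F_t$. Every check outside $U\cup N(F_t)$ has an even number of neighbors in $R$. Pair them up, and regard all other edges at $R$ as odd ports. The message $\varpi_t$ on an odd port equals one. A set $S\subseteq R$ spans at most $\gamma|S|-|N(S)|\leq(1+\theta)|S|$ pairs. By Hall's theorem, each pair can be divided between its two ends, in shares $\lambda\in\mathcal{M}$, so that no variable receives more than $1+\theta$. If $v$ is paired with $v'$ at $c$, give that port of $v$ its share $\lambda$ and the numbers
\[
a=\omega_t(v',c)\leq\varpi_t(c,v),\qquad a'=\omega_t(v,c).
\]
Paired ports are then mates.

Call $v\in R$ \emph{quiet} if $v\notin F_{t+1}$ and none of its outgoing messages changes from $t$ to $t+1$. By the update rule, a quiet variable is a tile. If $r$ variables of $R$ are not quiet, the pairing leaves at most $\gamma r$ non-odd ports unmatched among the quiet ones. Hence $\gamma r\geq\eta_0(|R|-r)$. The potential
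\[
\Psi_t=\sum_{v\in E\setminus F_t}\Big(1+\sum_c\big(1-\omega_t(v,c)\big)\Big)
\]
lies between $|R|$ and $(\gamma+1)|R|$, and it drops by at least $r/q$. The lemma follows with $\eta=\eta_0/(q(\gamma+1)(\gamma+\eta_0))$.
\end{IEEEproof}

We turn to the converse. Fix $\theta>\theta_\gamma$ and a pattern $\Gamma$ with $h$ vertices which is $\theta_0$-sparse and $\theta_0$-hidden for some $\theta_0<\theta$. Put
\[
\alpha=\rho^{-1-1/\theta},\qquad p=\alpha/(\gamma h).
\]
The errors will form a cover of $\Gamma$ inside $G$. To describe it, give each socket a \emph{label}, which is either $0$ or a port of $\Gamma$. The \emph{state} of a node is the list of its labels. We use two distributions on states.
\begin{itemize}
\item The distribution $P$ for variables: each vertex of $\Gamma$ is chosen with probability $\alpha/h$, and its ports are placed in uniformly random order. With the remaining probability all labels are $0$.
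\item The distribution $Q$ for checks: each odd port $x$, and each edge $\{x,\bar x\}$, is chosen with probability $\rho p$. Its one or two labels are placed on uniformly random sockets, and the other labels are $0$. With the remaining probability all labels are $0$.
\end{itemize}
Under both, a given socket carries a given port with probability $p$. A variable is \emph{in error} if its state is nonzero, and a check is \emph{marked} if it carries an odd port. When joined sockets have equal labels, the marked checks are exactly the unsatisfied ones.

On the $(\gamma,\rho)$ regular tree, draw the state of a root variable from $P$. Draw the state of every other node from $P$ or $Q$, conditioned on the label of the edge to its parent. Let $\pi$ be the law of the states at distance less than $2\ell$ from the root.

\begin{lema}\label{tree}
Let $\varepsilon>0$ and let $\rho$ be sufficiently large. For every $\ell$, any rule which decides from the marks whether the root is in error is wrong with $\pi$-probability at least $(1-\varepsilon)\alpha$.
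\end{lema}
\begin{IEEEproof}
See Appendix \ref{appB}.
\end{IEEEproof}

The next lemma realizes this law on a typical code. Its proof compares a planted model with the uniform one through a second moment, in the manner of \cite{aco}. It then raises the probability by concentration, an idea due to Frieze \cite{frieze}.

\begin{lema}\label{transfer}
Let $\varepsilon>0$, let $\rho$ be sufficiently large, and let $\ell\leq\ln n/(11\ln(\gamma\rho))$. In almost all codes, every $\ell$-iteration decoder leaves at least $(1-\varepsilon)\alpha n$ errors for some $E$ with $|E|\leq\alpha n$.
\end{lema}
\begin{IEEEproof}
See Appendix \ref{appC}.
\end{IEEEproof}

Together, these lemmas give the main theorem.

\begin{te}\label{main}
Fix $\gamma\geq3$ and $\varepsilon>0$. For all sufficiently large $\rho$, almost all $(\gamma,\rho)$ regular codes have the following two properties.
\begin{enumerate}
\item[(a)] A flagging decoder, whose alphabet depends only on $\gamma$ and $\varepsilon$, corrects every set of at most $\rho^{-1-1/\theta_\gamma-\varepsilon}n$ errors. It uses $O(\log n)$ iterations and $O(n)$ operations.
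\item[(b)] Let $k=\rho^{-1-1/\theta_\gamma+\varepsilon}n$, where $\varepsilon<1/\theta_\gamma$. Every decoder with at most $\ln n/(11\ln(\gamma\rho))$ iterations leaves at least $(1-\varepsilon)k$ errors on some set of at most $k$ errors.
\end{enumerate}
Moreover, $\alpha^*(\gamma,\rho)=\rho^{-1-1/\theta_\gamma+o(1)}$ as $\rho\to\infty$.
\end{te}
\begin{IEEEproof}
Choose $\theta_0<\theta<\theta_\gamma$ with $\theta$ rational and $0<1/\theta_0<1/\theta_\gamma+\varepsilon$. Apply Lemma \ref{expand} with $\theta_0$. Since $\beta(\theta_0)$ is a constant multiple of $\rho^{-1-1/\theta_0}$, Lemmas \ref{few} and \ref{progress} apply to every error set in (a) once $\rho$ is large. After $O(\log n)$ iterations, $E\subseteq F_t$ and $|F_t|\leq\beta(\theta_0)n$. Each peeling iteration fills in at least a fraction $\eta'=(\gamma-2-2\theta_0)/\gamma$ of the remaining erasures, and $\eta'>0$ by Lemma \ref{values}. Each message changes at most $q$ times, so updating a node only when one of its inputs changes takes $O(n)$ operations. This proves (a).

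Suppose instead that we stop after $t$ flagging iterations and $t'$ peeling iterations. A wrong output is then either still erased or within distance $2t'$ of $E\setminus F_t$. The number of wrong outputs is at most
\[
(1-\eta')^{t'}n+(\gamma\rho)^{t'}(\gamma+1)(1-\eta)^tn .
\]
Choosing first $t'$ and then $t$ makes this an arbitrarily small fraction of $n$. This gives the lower bound on $\alpha^*$.

Part (b) is Lemma \ref{transfer} with $1/\theta=1/\theta_\gamma-\varepsilon$, and it gives the upper bound on $\alpha^*$.
\end{IEEEproof}

Lemma \ref{values} and (\ref{distance}) now yield the following.

\begin{cor}
For all sufficiently large $\rho$,
\[
\rho^{-3.57}<\alpha^*(3,\rho)<\rho^{-3.54}.
\]
If $\gamma\equiv2\pmod3$, then $\alpha^*(\gamma,\rho)=\rho^{-(\gamma+1)/(\gamma-2)+o(1)}$. For every $\gamma\geq3$ there is a $c_\gamma>0$ such that, for large $\rho$, almost all codes satisfy $\alpha^*(\gamma,\rho)\,n\leq\rho^{-c_\gamma}d_{\min}$.
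\end{cor}

\section{Large Column Weights and the Bit Flipping Algorithm}\label{s4}
There are only $\gamma n/\rho$ checks, so an argument which requires the errors to expand by a factor $\gamma/2$ cannot guarantee more than $2n/\rho$ errors. This applies to \cite{ss,feldman,viderman} and to the improved decoders of Chen \textit{et al.} \cite{cclo}. Ghazi and Lee \cite{gl} proved that linear programming decoding is in fact limited to $O(n/\rho)$ errors, even with a linear number of rounds of the Sherali--Adams hierarchy. We show that bit flipping passes this limit by a logarithmic factor.

The serial bit flipping algorithm \cite{ss} repeatedly flips any variable that has more unsatisfied than satisfied checks. Part (b) of the next theorem is a bound of the kind proved by Burshtein and Miller \cite{bm2}, included for completeness. The new statement is part (a).

\begin{te}\label{large}
Fix $K>1$ and $0<\varepsilon<1$. Let $\gamma$ be sufficiently large and let $\gamma<\rho\leq\gamma^K$.
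\begin{enumerate}
\item[(a)] In almost all codes, serial bit flipping, in any order, corrects every set of at most $(1-\varepsilon)\frac{\ln\gamma}{4\rho}n$ errors.
\item[(b)] On the binary symmetric channel with crossover probability $p=(1+\varepsilon)\frac{\ln\gamma}{4\rho}$, every $\ell$-iteration decoder errs with probability at least $p/2$ at each variable whose neighborhood of depth $2\ell$ is a tree.
\end{enumerate}
Moreover, $\alpha^*(\gamma,\rho)=(1+o(1))\frac{\ln\gamma}{4\rho}$ as $\gamma\to\infty$ in this range.
\end{te}
\begin{IEEEproof}
Put $A=(1-\varepsilon)(\ln\gamma)/4$ and $k_1=\lfloor(A+1)n/\rho\rfloor$. Let $W(E)$ be the number of checks left unsatisfied by $E$, and let $X(E)$ be the number of edges from $E$ to these checks. We claim that for some $\eta=\eta(\gamma,\rho)>0$, almost all codes satisfy
\begin{enumerate}
\item[(i)] $X(E)\geq(\frac12+\eta)\gamma|E|$ whenever $|E|\leq k_1$;
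\item[(ii)] $W(E)<W(E')$ whenever $|E|\leq An/\rho$ and $|E'|=k_1$.
\end{enumerate}

There are $\exp(O(m\gamma^{-1}\ln^2\gamma))$ sets of size at most $k_1$. Fix one, and write its size as $an/\rho$. Its edges occupy a uniformly random set of $am$ check sockets. At the cost of a factor $\gamma n+1$ in probability, we may instead occupy each socket independently with probability $a/\rho$. The numbers $N_c$ of occupied sockets at the checks are then independent binomials, with $\Ex N_c^2\leq a+a^2$ and
\[
\Pr(N_c\text{ odd})=\frac{1-(1-2a/\rho)^\rho}{2},\qquad \Ex[N_c;\,N_c\text{ odd}]=\frac{a(1+b)}{2},
\]
where $b=(1-2a/\rho)^{\rho-1}$. Both powers equal $(1+o(1))e^{-2a}$, so $b^2=\Omega(\gamma^{-1+\varepsilon})$.

By Hoeffding's inequality, $W(E)$ differs from its mean by more than $me^{-2A}/10$ with probability $\exp(-\Omega(m\gamma^{-1+\varepsilon}))$. The two means in (ii) differ by at least $0.4\,me^{-2A}$, so a union bound proves (ii).

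A sum of independent nonnegative variables $X_c$ falls $t$ below its mean with probability at most $\exp(-t^2/(2\sum\Ex X_c^2))$. Hence $X(E)<(\frac12+\frac b4)am$ has probability at most $\exp(-mab^2/(32(1+a)))$. A union bound proves (i) for $a\geq1/100$. For smaller $a$, use Lemma \ref{expand} with $\theta=\gamma/5-1$, for which $\beta(\theta)=(1+o(1))/(64\rho)$. It gives at least $3\gamma|E|/5$ checks with exactly one neighbor in $E$. The claim is proved.

Each flip decreases $W$ and changes the number of errors by one. By (ii), the number of errors never reaches $k_1$. By (i), the algorithm cannot stop while an error remains. This proves (a).

To bound $\alpha^*$ from below, color the variables with $\gamma\rho$ colors so that variables sharing a check have different colors, and process the colors in turn. One sweep takes $\gamma\rho$ iterations and is a run of the serial algorithm. By (i), at least $2\eta|E|$ variables can be flipped at the start of a sweep. Each of them is flipped, or shares a check with a variable that is flipped. A sweep therefore reduces $W$ by at least $2\eta|E|/(\gamma\rho)\geq2\eta W/(\gamma^2\rho)$. Also $|E|\leq2\rho W/\gamma$ by (i). Thus a bounded number of sweeps leaves an arbitrarily small fraction of errors, and $O(\log n)$ sweeps leave none.

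For (b), belief propagation is optimal on a tree. For a message with log-likelihood ratio $\Lambda$, put $u=\Ex\tanh^2(\Lambda/2)$ and $B=\Ex\,\mathrm{sech}(\Lambda/2)$. Then $1-u\leq B\leq\sqrt{1-u}$. The quantity $u$ multiplies at checks, and the Bhattacharyya parameter $B$ multiplies at variables \cite{mct}. Suppose that the check messages have $u\leq\gamma^{-1-\varepsilon/2}$, as they do initially. The variable messages and the final decision then have
\[
B^2\geq4p(1-p)(1-u)^{2\gamma}=(1-o(1))4p .
\]
The next check messages have $u\leq(1-B^2)^{\rho-1}\leq\gamma^{-1-\varepsilon/2}$, so the bound persists. The error probability of the decision is at least $B^2/4\geq p/2$, which proves (b).

For fixed $\ell$, all but $o(n)$ neighborhoods are trees in almost all codes. The channel makes $(p+o(1))n$ errors with high probability. Hence $\alpha^*\leq p$.
\end{IEEEproof}

\section{Conclusion}\label{s5}
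We have found the exponent of the worst case threshold of iterative decoding for every fixed column weight, and its asymptotic value for large column weights. In the first regime the limit is set by hidden trapping sets, well below half the minimum distance. In the second, worst case errors are asymptotically no harder than random errors.

Several questions remain. We have a closed form for $\theta_\gamma$ only when $\gamma\equiv2\pmod3$. The results are asymptotic in the degrees and do not evaluate, for example, $\alpha^*(3,6)$. Finally, the converse does not cover a specific decoder run for many more iterations, or general polynomial time algorithms. It would be interesting to know whether any of these can pass the threshold.

\appendices
\section{}\label{appA}
\textit{Proof of Lemma \ref{values}:} Let $\Gamma$ be $\theta$-sparse and $\theta$-hidden. We may assume that it is connected. Let it have $h$ vertices. Counting ports and using sparsity gives
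\begin{equation}\label{count}
\mathrm{odd}(\Gamma)\geq(\gamma-2-2\theta)h .
\end{equation}
If $\Gamma$ is a tree, then $\mathrm{odd}(\Gamma)=(\gamma-2)h+2$, and so $\theta>\gamma-2$. Otherwise $\Gamma$ has a connected $r$-fold cover for every $r$. A spanning tree of this cover lifts to the universal cover, so $r\,\mathrm{odd}(\Gamma)\leq1+\theta rh$. Thus $\mathrm{odd}(\Gamma)\leq\theta h$, and (\ref{count}) gives $\theta\geq(\gamma-2)/3$.

A $(\gamma-k)$-regular graph is $\theta$-sparse for $\theta=(\gamma-2-k)/2$. It is $\theta$-hidden because each vertex has $k\leq\theta$ odd ports. For $\gamma=4$, the graph $K_{3,4}$ is $\frac34$-sparse. It satisfies (\ref{certeq}) with $\theta=3/4$ if we put $a=1/4$ on the ports of the vertices of degree four and $a=0$ on the other matched ports. Example \ref{example} gives $\theta_3\leq11/28$.

It remains to bound $\theta_3$ from below. Let $\gamma=3$ and $\theta<2/5$, and put $w=1-2\theta$. Passing to a finite cover preserves hiddenness and (\ref{count}), so we may assume that $\Gamma$ has large girth. No subtree can have $2$ odd ports on at most $2$ vertices, $3$ on at most $5$, or $4$ on at most $7$. In particular, the $u=\mathrm{odd}(\Gamma)$ odd ports lie on distinct, nonadjacent vertices. Delete these vertices. By the same restrictions, the remaining graph has no isolated vertex, each of its leaves is adjacent to a vertex of degree three, and no two leaves share a neighbor. Delete the leaves also. The result $H$ has degrees two and three.

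A vertex of degree two in $H$ has lost either one vertex with an odd port, or one leaf adjacent to two such vertices. Give it load $1$ or $2$ accordingly. Together with what it has lost, it contributes $w$ times its load to $\mathrm{odd}(T)-\theta|T|$. The total load is $2u$. If $H$ has $z$ vertices of degree three, then $h=z+3u$, and (\ref{count}) becomes $wz\leq(1-3w)u$.

Since $w>0$, no component of $H$ is a cycle. So $H$ is a subdivision of a cubic multigraph with $3z/2$ edges, whose average load is $4u/(3z)$. Take a stationary non-backtracking random walk through $r$ vertices of this multigraph, and lift it to the universal cover of $\Gamma$. Add the interior vertices of all $2r+1$ subdivided edges incident to the walk, together with what those vertices have lost. Each of these edges is uniformly distributed, so hiddenness gives
\[
(2r+1)\frac{4uw}{3z}-\theta r\leq1 .
\]
Letting $r\to\infty$ gives $8uw\leq3\theta z$. Hence $8w^2\leq3\theta(1-3w)$, which is $7\theta^2-13\theta+4\leq0$. Therefore $\theta\geq(13-\sqrt{57})/14$. \hfill$\blacksquare$

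\section{}\label{appB}
\textit{Proof of Lemma \ref{tree}:} Here $o(1)$ refers to $\rho\to\infty$ and is uniform in the depth. Put
\[
\theta_1=\frac{\theta_0+\theta}{2},\qquad\tau=\frac{\theta-\theta_1}{2},\qquad\delta=\frac\tau\gamma,\qquad s=\rho^{1/\theta}.
\]
Then $\rho=s^\theta$, $\alpha=s^{-1-\theta}$ and $\rho p=1/(\gamma hs)$.

\textbf{Step 1: Numbers attached to the pattern.} The \emph{value} of a finite subtree $T$ of the universal cover of $\Gamma$ is $\mathrm{odd}(T)-\theta_1|T|$. It is at most $1-(\theta_1-\theta_0)|T|$. For $x\in v$, let $b(x)$ be the largest value of a subtree which contains $v$ and does not pass through $x$, where $x$ itself is not counted if it is odd. Put $a(x)=1$ for odd $x$, and $a(x)=\max(b(\bar x),0)$ otherwise. Optimizing each branch separately gives
\begin{equation}\label{ab}
b(x)=\sum_{y\in v,\,y\neq x}a(y)-\theta_1,\qquad\sum_{y\in v}a(y)\leq1+\theta_1 .
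\end{equation}
In particular $b(x)\leq0$ for odd $x$.

Let $J=\lceil1/(\theta_1-\theta_0)\rceil$. Among any $J$ successive ports through which a non-backtracking walk enters vertices, one has $b\leq0$. Otherwise an optimal subtree for the first of them would contain all $J$ vertices and have positive value, which is impossible.

\textbf{Step 2: Likelihood ratios.} The \emph{label} of a non-root node of the tree is the label of the edge to its parent. Its \emph{observation} $z$ records which checks in its subtree, at depth less than $2\ell$, are marked. Given the label $x$, let $\nu_x$ be the law of the observation of a check and $\mu_x$ that of a variable. We suppress their dependence on the depth. Put
\[
Y=\max_x\frac{\nu_x(z)}{\nu_0(z)},\qquad L=\max_x\frac{\mu_x(z)}{\mu_0(z)} .
\]
The maxima include $x=0$, and are infinite if the denominator vanishes. A variable with label $0$ has $\Ex L\leq\gamma h+1$. Define the \emph{excess} of a check with label $x\neq0$ as
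\[
\zeta=\max(\log_sY-a(x)-\delta,\ 0).
\]
At a variable, $\mu_0$ is a product of laws $\nu_0$ and each $\mu_x$ is a mixture of products. So $L$ is at most the product of the $Y$'s of the children. By (\ref{ab}), a variable with label $x\neq0$ whose children have excesses $\zeta_i$ satisfies
\begin{equation}\label{Lbound}
L\leq\rho\,s^{\,b(x)-\tau+\sum\zeta_i}.
\end{equation}
This also holds at depth $2\ell$, where $L=1$ and the sum is empty, because $b(x)\geq-\theta_1$.

\textbf{Step 3: Two estimates at a check.} Consider a check with label $x\neq0$. Let its children have observations $z_i$ and ratios $L_i$.

\emph{Claim 1.} Suppose that $x$ is matched, and let $\zeta_i$ be the excesses of the checks immediately below the child with label $\bar x$. With probability $1-o(1)$, $\zeta\leq\max(\sum\zeta_i-\tau,\ 0)$.

The check is unmarked. Given label $0$, its state is zero with probability at least $1/2$, so $\nu_0(z)\geq\frac12\prod_i\mu_0(z_i)$. We have $\nu_y(z)=0$ for odd $y$, while for matched $y$,
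\begin{equation}\label{mixture}
\nu_y(z)=\frac1{\rho-1}\sum_i\mu_{\bar y}(z_i)\prod_{j\neq i}\mu_0(z_j).
\end{equation}
Hence $Y\leq2\sum_iL_i/(\rho-1)$. By Markov's inequality, the children with label $0$ contribute at most $\ln\rho$ to this bound with probability $1-o(1)$. In that case $Y\leq s^\delta\max(1,L_*/\rho)$, where $L_*$ belongs to the remaining child. The claim follows from (\ref{Lbound}).

\emph{Claim 2.} Suppose that $b(x)\leq0$. Suppose also that checks two levels further down, given any nonzero label, have positive excess with probability at most $1/(2\gamma)$. Then $Y\leq s^{1+\delta}$ with probability $1-o(1)$. In that event $\zeta\leq1$, and $\zeta=0$ if $x$ is odd.

Let $f=\mu_x/\mu_0$ where $L\leq\rho s^{-\tau}$, and $f=0$ elsewhere. By (\ref{Lbound}), the mean of $f$ under $\mu_0$ is $\mu_x(L\leq\rho s^{-\tau})\geq1/2$. Its variance is at most $\rho s^{-\tau}$. At least $\rho-2$ children have label $0$, and they are independent. By Chebyshev's inequality, $\sum_jf(z_j)\geq\rho/3$ with probability $1-o(1)$. The sum is then at least $\rho/4$ after any one term is removed.

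Let $\nu'$ be the law of the observation when, in addition to the labels prescribed by $\nu_x$, one further random child has label $x$. Given label $0$, this arrangement has probability at least $\rho p/2$, so $\nu_0\geq\rho p\,\nu'/2$. If $x$ is odd, then $\nu'(z)\geq\nu_x(z)\sum_jf(z_j)/(\rho-1)$. If $x$ is matched, then $\nu'(z)$ is at least the sum (\ref{mixture}) for $y=x$, with its $i$th term multiplied by $\sum_{j\neq i}f(z_j)/(\rho-2)$. In both cases $\nu'(z)\geq\nu_x(z)/4$, and so $\nu_x(z)\leq8\gamma hs\,\nu_0(z)$. Finally, Markov's inequality under $\nu_x$ gives $\max_y\nu_y(z)\leq\nu_x(z)\ln\rho$ with probability $1-o(1)$. This proves the claim.

\textbf{Step 4: Induction.} Let $K=J+\lceil1/\tau\rceil$. Fix $\varepsilon_0>0$ with $\gamma\varepsilon_0\leq\varepsilon$ and $\gamma^{2K}\varepsilon_0\leq1/2$. We show, from the leaves upward, that a check with any nonzero label has positive excess with probability at most $\varepsilon_0$.

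Follow the nonzero labels downward from the check for $K$ generations of checks. Generation $K$ has at most $\gamma^K$ members, and their observations are independent. By the induction hypothesis, the following hold with probability at least $1-\gamma^{2K}\varepsilon_0^2-o(1)\geq1-\varepsilon_0$:
\begin{itemize}
\item at most one check of generation $K$ has positive excess;
\item the conclusions of both claims hold, wherever they apply, in generations $0,\ldots,K-1$.
\end{itemize}
All excesses in these generations then vanish, except possibly on the path upward from the one exceptional check. This path follows a non-backtracking walk in $\Gamma$. By Step 1 it reaches a check whose label has $b\leq0$ within $J$ steps, and Claim 2 bounds the excess there by one. By Claim 1, the excess then falls by $\tau$ at each step until it vanishes. So it is zero in generation $0$, which completes the induction.

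Given that the root is in error, all its checks therefore have zero excess with probability at least $1-\varepsilon$. By (\ref{ab}), the posterior odds that the root is in error are then at most
\[
\frac{\alpha}{1-\alpha}\prod Y_i\leq2\alpha\,s^{1+\theta_1+\tau}=2s^{-\tau}<1 .
\]
The optimal rule declares the root correct in this event, so it errs with probability at least $(1-\varepsilon)\alpha$. \hfill$\blacksquare$

\section{}\label{appC}
We first prove an entropy inequality. Let $\tilde P$ be a coupling of $P$ with itself, and $\tilde Q$ a coupling of $Q$ with itself. Call them \emph{compatible} if the pair of labels at a uniformly random socket has the same law $w$ under both. Let $I_P$, $I_Q$ and $I_w$ be the mutual informations of $\tilde P$, $\tilde Q$ and $w$, in nats.

\begin{lema}\label{entropy}
There is an $\eta>0$ such that, for all sufficiently large $\rho$ and all compatible couplings,
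\[
I_P+\frac\gamma\rho I_Q\geq(1+\eta)\gamma I_w .
\]
\end{lema}
\begin{IEEEproof}
Here $o(1)$ refers to $\rho\to\infty$ and is uniform in the couplings. Let $\phi(r)=r\ln r-r+1\geq0$. A mutual information is the mean, under the product law, of $\phi$ applied to the density of the coupling. Merging outcomes or omitting them can only decrease this mean. Since $\phi(r)/(r-1)^2$ is decreasing,
\begin{equation}\label{quad}
(r-1)^2=O(B/\ln B)\,\phi(r)\qquad\text{for }0\leq r\leq B,\ B\geq2 .
\end{equation}
For ports $x,y$ put $r_{xy}=w(x,y)/p^2\leq1/p$, and let $D=p^2\sum_{x,y}\phi(r_{xy})$.

The marginals of $w$ are fixed. Using $\phi(r)\leq(r-1)^2$, the outcomes involving the label $0$ therefore contribute $O(p^3\sum(r_{xy}-1)^2)$ to $I_w$. This is $o(1)D$ by (\ref{quad}). Also $I_P\geq I_w$, by data processing at each socket and convexity. Hence
\begin{equation}\label{IP}
I_w=(1+o(1))D,\qquad I_P\geq D .
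\end{equation}

Two check states with the labels $(x,y)$ on a common socket either have no other socket at which both are nonzero, or have $(\bar x,\bar y)$ on a second socket. Let these events have probabilities $\rho p^2g_{xy}$ and $\rho p^2d_{xy}$ under $\tilde Q$. Then $g_{xy}+d_{xy}=r_{xy}$ and $d_{xy}=d_{\bar x\bar y}$. If $x$ or $y$ is odd, then $d_{xy}=0$ and the pair contributes at least $\phi(r_{xy})$ to $I_Q/(\rho p^2)$. Otherwise the product law has $d_{xy}=\sigma:=1/(\rho-1)$. Dropping subscripts, the pair then contributes at least
\[
(1-\sigma)\,\phi\Big(\frac g{1-\sigma}\Big)+\frac\sigma2\,\phi\Big(\frac d\sigma\Big),
\]
where the factor $1/2$ accounts for the event shared with $(\bar x,\bar y)$. Apply $\phi(u)\geq u\ln\lambda-\lambda+1$ with $\lambda=r$ to the first term and $\lambda=r\min(r,\rho)$ to the second. The contribution is at least
\[
\phi(r)-\frac\sigma2(r-1)^2\quad(r\leq\rho),\qquad\qquad\phi(r)-\frac d2\ln\frac r\rho-O(r)\quad(r>\rho).
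\]
Let $R=\sum r_{xy}$. Summing over the pairs and using (\ref{quad}) gives
\begin{equation}\label{IQ}
\frac\gamma\rho I_Q\geq(\gamma-o(1))D-\Big(\frac{\gamma p^2}{2}\sum_{x,y}d_{xy}\Big)\max\Big(\ln\frac R\rho,\ 0\Big).
\end{equation}

Let $t_v$ be the probability under $\tilde P$ that the first state belongs to the vertex $v$ and the second is nonzero. For each $x\in v$ we have $\gamma p^2\sum_yr_{xy}=t_v$, so $\sum_vt_v=p^2R$. Applying sparsity to the level sets of $v\mapsto t_v$,
\[
\frac{\gamma p^2}{2}\sum_{x,y}d_{xy}\leq\sum_{\text{edges }uv}\min(t_u,t_v)\leq(1+\theta_0)p^2R .
\]
Suppose that $R>\rho$. Convexity gives $D\geq(1-o(1))p^2R\ln R$. Since $R=O(\rho^{1+1/\theta})$, we also have $\ln(R/\rho)\leq(1/(1+\theta)+o(1))\ln R$. Thus in all cases (\ref{IP}) and (\ref{IQ}) give
\[
I_P+\frac\gamma\rho I_Q\geq\Big(\gamma+1-\frac{1+\theta_0}{1+\theta}-o(1)\Big)I_w .
\]
The lemma follows because $\theta_0<\theta$.
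\end{IEEEproof}

\textit{Proof of Lemma \ref{transfer}:} Now $\rho$ is fixed and $n\to\infty$. Decrease $\alpha$ by $O(1/n)$ so that $nP$ and $mQ$ are integral. This does not affect the preceding estimates. A \emph{labeling} assigns states to the nodes with frequencies exactly $P$ and $Q$. It is \emph{consistent} with $G$ if joined sockets have equal labels. Let $Z$ be the number of consistent labelings.

\textbf{Step 1: The second moment.} The joint frequencies of two consistent labelings are compatible couplings. In multinomial notation,
\[
\Ex Z^2=\sum_{\tilde P,\tilde Q}\binom{n}{n\tilde P}\binom{m}{m\tilde Q}\Big/\binom{\gamma n}{\gamma n\,w},
\]
and $\Ex Z$ is the analogous single term for $P$ and $Q$. Let $\Delta$ be the Euclidean distance from $(\tilde P,\tilde Q)$ to the pair of product couplings. After division by $(\Ex Z)^2$, each term equals a factor $n^{O(1)}$ times
\[
\exp\Big(-n\Big(I_P+\frac\gamma\rho I_Q-\gamma I_w\Big)\Big)\leq\exp(-\Omega(n\Delta^2)),
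\]
by Lemma \ref{entropy} and Pinsker's inequality. Call a term \emph{central} if $\Delta\leq n^{-2/5}$. The other terms have total $\exp(-\Omega(n^{1/5}))$.

Let $d_P$, $d_Q$ and $d_w$ be the dimensions of the three polytopes of couplings, and put $d=d_P+d_Q-d_w$. For a central term, Stirling's formula shows that the polynomial factor is $O(n^{-d/2})$. The linear map $\tilde Q\mapsto w$ has full rank $d_w$. Indeed, take check states $\chi,\chi'$ which overlap in exactly one socket, with labels $(x,y)$. Writing $[\,\cdot\,]$ for a point mass, the perturbation $([\chi]-[0])\otimes([\chi']-[0])$ is mapped to $\rho^{-1}([x]-[0])\otimes([y]-[0])$, and these images span all directions. So the vectors $(n\tilde P,m\tilde Q)$ are integer points of an affine space of dimension $d$. The sum of $\exp(-\Omega(n\Delta^2))$ over them is $O(n^{d/2})$. Therefore
\begin{equation}\label{second}
\Ex Z^2=O\big((\Ex Z)^2\big).
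\end{equation}

\textbf{Step 2: Local laws.} For large $n$, a ball of radius $2\ell$ contains at most $M=n^{1/10}$ nodes. Suppose that the nodes at distance less than $2\ell$ from $v$ induce a tree. Identify it with the regular tree by ordering the children of each node by socket number. Let $Z_{v,\xi}$ be the number of consistent labelings which induce the configuration $\xi$ on this tree. If the neighborhood is not a tree, put $Z_{v,\xi}=0$. With $\xi$ ranging over the support of $\pi$, let
\[
X=\frac1n\sum_{v,\xi}\frac{(Z_{v,\xi}-\pi(\xi)Z)^2}{\pi(\xi)}=\frac1n\sum_v\Big(\sum_\xi\frac{Z_{v,\xi}^2}{\pi(\xi)}-2Z\sum_\xi Z_{v,\xi}+Z^2\Big).
\]
Expand the last expression as a sum over pairs of consistent labelings.

Fix a pair with central frequencies and condition on its consistency. The graph is then uniform among the bijections that preserve pairs of labels. Explore it from a uniformly random variable $v$. At each step, the probability of reaching a new node with prescribed labels on its remaining sockets is $1+O(n^{-2/5})$ times the product of the two corresponding probabilities on the tree. Here we use that $P$ and $Q$ are invariant under permutations of the sockets. So we find a tree with configurations $(\xi,\xi')$ with probability
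\[
\big(1+O(Mn^{-2/5})\big)\pi(\xi)\pi(\xi') .
\]
The conditional mean contribution of the pair to $X$ is therefore $1-2+1+o(1)=o(1)$. Any other pair contributes at most $e^{O(M)}$. Step 1 now gives $\Ex X=o((\Ex Z)^2)$.

By (\ref{second}), the Paley--Zygmund inequality and Markov's inequality, we have $Z\geq\Ex Z/2$ and $X=o(Z^2)$ with probability bounded away from zero. For such a graph, the Cauchy--Schwarz inequality gives
\[
\frac1n\sum_{v,\xi}\Big|\frac{Z_{v,\xi}}{Z}-\pi(\xi)\Big|=o(1).
\]
Let $E$ be the error set of a uniformly random consistent labeling. Apply Lemma \ref{tree}, with $\varepsilon/2$, to the rule used at each variable. Every $\ell$-iteration decoder for this graph leaves on average at least $(1-\varepsilon/2-o(1))\alpha n$ errors.

\textbf{Step 3: Concentration.} Let $\Phi(G)$ be the minimum, over $\ell$-iteration decoders, of the maximum number of errors left by a set $E$ with $|E|\leq\alpha n$. By Step 2, $\Phi\geq(1-\varepsilon/2-o(1))\alpha n$ with probability bounded away from zero.

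Exchange the endpoints of two edges. A variable at distance more than $2\ell$ from the four nodes involved sees the same syndrome bits as before, for every $E$, and can keep its rule. So $\Phi$ changes by $O(M)$. By Azuma's inequality for a random bijection,
\[
\Pr\big(|\Phi-\Ex\Phi|>n^{2/3}\big)\leq2\exp\big(-\Omega(n^{1/3}/M^2)\big)\to0 .
\]
Hence $\Ex\Phi\geq(1-\varepsilon/2-o(1))\alpha n$, and $\Phi\geq(1-\varepsilon)\alpha n$ for almost all codes. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{gallager} R. G. Gallager, \emph{Low-Density Parity-Check Codes}. Cambridge, MA: MIT Press, 1963.
\bibitem{ru} T. J. Richardson and R. L. Urbanke, ``The capacity of low-density parity-check codes under message-passing decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, no. 2, 2001.
\bibitem{zp} V. V. Zyablov and M. S. Pinsker, ``Estimation of the error-correction complexity for Gallager low-density codes,'' \emph{Probl. Inf. Transm.}, vol. 11, no. 1, 1975.
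\bibitem{ss} M. Sipser and D. A. Spielman, ``Expander codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, no. 6, 1996.
\bibitem{bm} D. Burshtein and G. Miller, ``Expander graph arguments for message-passing algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, no. 2, 2001.
\bibitem{feldman} J. Feldman, T. Malkin, R. A. Servedio, C. Stein, and M. J. Wainwright, ``LP decoding corrects a constant fraction of errors,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, no. 1, 2007.
\bibitem{burshtein} D. Burshtein, ``On the error correction of regular LDPC codes using the flipping algorithm,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 2, 2008.
\bibitem{cv} S. K. Chilappagari and B. Vasic, ``Error correction capability of column-weight-three LDPC codes,'' arXiv:0710.3427, 2007.
\bibitem{viderman} M. Viderman, ``Linear-time decoding of regular expander codes,'' \emph{ACM Trans. Comput. Theory}, vol. 5, no. 3, 2013.
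\bibitem{rich} T. J. Richardson, ``Error floors of LDPC codes,'' in \emph{Proc. 41st Allerton Conf.}, 2003.
\bibitem{cnvm} S. K. Chilappagari, D. V. Nguyen, B. Vasic, and M. W. Marcellin, ``On trapping sets and guaranteed error correction capability of LDPC codes and GLDPC codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 4, 2010.
\bibitem{msw} O. Milenkovic, E. Soljanin, and P. Whiting, ``Asymptotic spectra of trapping sets in regular and irregular LDPC code ensembles,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, no. 1, 2007.
\bibitem{aco} D. Achlioptas and A. Coja-Oghlan, ``Algorithmic barriers from phase transitions,'' in \emph{Proc. 49th IEEE FOCS}, 2008.
\bibitem{frieze} A. M. Frieze, ``On the independence number of random graphs,'' \emph{Discrete Math.}, vol. 81, no. 2, 1990.
\bibitem{cclo} X. Chen, K. Cheng, X. Li, and M. Ouyang, ``Improved decoding of expander codes,'' arXiv:2111.07629, 2021.
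\bibitem{gl} B. Ghazi and E. Lee, ``LP/SDP hierarchy lower bounds for decoding random LDPC codes,'' arXiv:1410.4241, 2014.
\bibitem{bm2} D. Burshtein and G. Miller, ``Bounds on the performance of belief propagation decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, no. 1, 2002.
\bibitem{mct} T. Richardson and R. Urbanke, \emph{Modern Coding Theory}. Cambridge University Press, 2008.
\end{thebibliography}

\end{document}
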